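\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\HH{{\mathbb H}}
\def\1{{\bf 1}}
\def\e{{\mathbf e}}
\def\sA{{\mathcal A}}

\begin{document}

\title[Dirichlet heat kernels of non-local kinetic operators]{Dirichlet heat kernel estimates for non-local kinetic operators in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp two-sided estimates for the heat kernel of the fractional Kolmogorov operator $v\cdot\nabla_x+\Delta_v^{\alpha/2}$, $\alpha\in(0,2)$, when the position is confined to a convex open subset of $\R^d$ with absorbing boundary. As far as we know, such estimates were previously available only in the whole space.

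The density of the position of the killed process is comparable to the free one times the normalized mean lifetime. The heat kernel in phase space does not factorize in this way. It is comparable to an integral over the time and place of the largest jump of the velocity.

In the half-space the estimates are explicit and hold for all times. They show that solutions vanish linearly on the incoming boundary and to the exact order $\alpha/(2+\alpha)$ at the grazing set. In bounded convex sets we also find the large time behavior, and we show that for $\alpha<1$ curvature changes the order at the grazing set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns a particle in $\R^d$ whose velocity $V$ is a stable-like L\'evy process of index $\alpha\in(0,2)$ and whose position $X$ is the integral of $V$. The particle is removed as soon as $X$ leaves a convex open set $\Omega$. In the isotropic case the generator of $(X,V)$ is the fractional Kolmogorov operator $v\cdot\nabla_x+\Delta_v^{\alpha/2}$, the usual linear model for the Boltzmann equation without cutoff. Removal of the particle corresponds to the zero inflow boundary condition. We determine the transition density of the killed process, that is, the Dirichlet heat kernel, up to multiplicative constants.

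For $\Omega=\R^d$, two-sided bounds were listed as an open problem in \cite{Si2}. They were obtained by Hou and Zhang \cite{HZ}, and independently by Grube \cite{Gr} for $d=1$. See \cite{AN,Lo} for rough kernels in the whole space and \cite{KW} for the failure of the Harnack inequality. In the presence of a boundary, most of what is known concerns the local case $\alpha=2$, see \cite{GJW,HJV,KiW,LRR,Si1} and the references there. For $\alpha<2$, Profeta and Simon \cite{PS} found the persistence exponent on the half-line for a fixed starting point. Irreducibility and spectral properties of L\'evy-driven Langevin processes are studied in \cite{BGNW}. We know of no two-sided estimate of the Dirichlet heat kernel for $\alpha<2$, even on the half-line.

The Dirichlet heat kernel of the stable process itself is comparable to the free kernel times two survival probabilities \cite{BGR,CKS}, and a single jump accounts for its decay. Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV} discovered that two jumps may dominate when the jump kernel degenerates at the boundary. They obtain sharp bounds by isolating one long jump through the L\'evy system and inserting, on its two sides, preliminary bounds that already carry the boundary decay. We bring this idea to the kinetic setting, where two new features appear. First, a jump leaves the position unchanged, so the preliminary bounds needed on its two sides are bounds for the density of the \emph{position alone}. This density does factorize, with the mean lifetime in place of the survival probability. Second, the boundary factors depend on the time of the isolated jump, and so the heat kernel itself does not factorize.

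We now give the setup. Let $d\ge1$, $\alpha\in(0,2)$, and let $j$ be an even Borel function with
\begin{equation}\label{e:j}
\Lambda^{-1}|h|^{-d-\alpha}\le j(h)\le\Lambda|h|^{-d-\alpha},\qquad h\in\R^d\setminus\{0\}.
\end{equation}
Let $L$ be the symmetric pure jump L\'evy process with L\'evy density $j$ and $L_0=0$, and let $\sA$ be its generator. Under $\P_z$, $z=(x,v)$, the process $Z=(X,V)$ is given by
$$
V_t=v+L_t,\qquad X_t=x+tv+I_t,\qquad I_t:=\int_0^tL_s\,ds .
$$
For a convex open set $\Omega$ put $D=\Omega\times\R^d$ and $\tau=\inf\{t\ge0:X_t\notin\Omega\}$. For $z\in D$, let $p_\Omega(t,z,\cdot)$ and $\rho_t(z,\cdot)$ be the densities of $Z_t$ and of $X_t$ on the event $\{\tau>t\}$. Set
$$
b_t(z):=\frac{\E_z[\tau\wedge t]}{t},\qquad
g_t(\xi):=\frac{t^{1+\alpha}}{(t^{1+1/\alpha}+|\xi|)^{d+\alpha}} .
$$
We say that $\Omega$ is \emph{$\kappa$-fat at scale $r$} if $\Omega\cap B(x,r)$ contains a ball of radius $\kappa r$ for every $x\in\Omega$. By convexity, this property passes to all smaller scales. The whole space, half-spaces and convex cones have it at all scales with a single $\kappa$. A bounded convex set has it at any given scale for some $\kappa>0$.

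Throughout, $z=(x,v)$ is the initial point, $z'=(y,w)$ is the final point, $z^*:=(x,-v)$ and $\zeta:=(z')^*=(y,-w)$. Given $t>0$, the free trajectories leaving $z$ and arriving at $z'$, and the gap between them, are
$$
\ell_0(s)=x+sv,\qquad \ell_1(s)=y-(t-s)w,\qquad \gamma(s)=\ell_0(s)-\ell_1(s),\qquad s\in[0,t].
$$
Put $R=t^{1/\alpha}+(|\gamma(0)|+|\gamma(t)|)/t$ and
\begin{equation}\label{e:Phi}
\Phi(t,z,z'):=\frac1{R^{d+\alpha}}\int_0^t b_s(z)\,b_{t-s}(\zeta)\int_\Omega g_s(\xi-\ell_0(s))\,g_{t-s}(\xi-\ell_1(s))\,d\xi\,ds .
\end{equation}
We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{thm}\label{t:main}
Let $t>0$ and suppose that the convex open set $\Omega$ is $\kappa$-fat at scale $t^{1+1/\alpha}$. Then $p_\Omega(t,\cdot,\cdot)$ has a continuous version on $D\times D$, and the following hold with constants depending only on $d,\alpha,\Lambda,\kappa$.

\noindent (a) For all $z\in D$ and a.e.\ $\xi\in\Omega$,
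$$
\rho_t(z,\xi)\asymp b_t(z)\,g_t(\xi-x-tv).
$$
\noindent (b) For all $z,z'\in D$,
$$
p_\Omega(t,z,z')\asymp\Phi(t,z,z').
$$
\end{thm}

In \eqref{e:Phi}, a jump of size about $R$ takes place at time $s$ and position $\xi$. Each factor $g$, when evaluated far from its center, accounts for one more jump. For $\Omega=\R^d$ we have $b\equiv1$, and (b) becomes $p_{\R^d}\asymp R^{-d-\alpha}\int_0^tg_t(\gamma(s))ds$, the integral form of the estimate in \cite{HZ}.

In the half-space $\HH=\{x_d>0\}$ everything can be computed. Put
$$
q:=\frac{\alpha}{2+\alpha},\qquad \|z\|:=|x_d|^{1/(1+\alpha)}+|v_d|,\qquad v_-:=\max\{-v_d,0\},
$$
and, with the conventions $1\wedge(a/0)=1$ and $a_\pm=\max\{\pm a,0\}$ for real $a$,
\begin{align*}
\psi(t,z)&:=\Big(1\wedge\frac{\|z\|}{t^{1/\alpha}}\Big)^{q}\Big(1\wedge\frac{x_d}{v_-\,(t\wedge v_-^{\alpha})}\Big),\\
\Psi(t,z)&:=\psi(t,z)\Big(1+\frac{(x_d+tv_d)_-}{t^{1+1/\alpha}}\Big)^{-\alpha}.
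\end{align*}

\begin{thm}\label{t:half}
Let $\sA=\Delta^{\alpha/2}$ and $\Omega=\HH$. For all $t>0$ and $z,z'\in D$,
$$
b_t(z)\asymp\psi(t,z),\qquad \P_z(\tau>t)\asymp\Psi(t,z),
$$
and, with $m(s):=t^{1+1/\alpha}+(\ell_0(s)\cdot\e_d)_-+(\ell_1(s)\cdot\e_d)_-$,
\begin{equation}\label{e:half}
p_\HH(t,z,z')\asymp\frac1{R^{d+\alpha}}\int_0^t\Psi(s,z)\,\Psi(t-s,\zeta)\,\frac{m(s)^\alpha}{(m(s)+|\gamma(s)|)^{d+\alpha}}\,ds .
\end{equation}
The constants depend only on $d$ and $\alpha$.
\end{thm}

\begin{remark}
Take $t=1$ and $N$ large in \eqref{e:half}.

(i) Let $z=(N^{-1-1/\alpha}\e_d,0)$ and $z'=(N\e_d,N\e_d)$. Then $p_\HH\asymp p_{\R^d}\asymp N^{-1-d-\alpha}$, although $\P_z(\tau>1)\P_\zeta(\tau>1)\asymp N^{-1/(2+\alpha)}$. So the usual approximate factorization fails. The particle jumps before it has had time to die.

(ii) Let $z=(\e_d,-N\e_d)$ and $z'=(\e_d,N\e_d)$. Then $p_{\R^d}\asymp N^{-1-d-\alpha}$, while $p_\HH\asymp N^{-2(1+d+\alpha)}$. The free particle needs one jump, made outside $\HH$. The killed particle needs two, one to stop and one to start again.
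\end{remark}

The function $f(t,z')=\int_Df_0(z)p_\Omega(t,z,z')dz$ is the probabilistic solution of $\partial_tf+w\cdot\nabla_yf=\sA_wf$ with zero inflow and initial value $f_0$.

\begin{cor}\label{c:bdry}
Let $\Omega$ and $t$ be as in Theorem \ref{t:main}, and let $f_0\ge0$ satisfy $0<\int_Df_0<\infty$. On every bounded subset of $D$ we have $f(t,z')\asymp b_t(\zeta)$, with constants that also depend on $\Omega$, $f_0$, $t$ and the subset. In the setting of Theorem \ref{t:half} this reads
$$
f(t,y,w)\asymp\big(y_d^{1/(1+\alpha)}+|w_d|\big)^{\frac\alpha{2+\alpha}}\Big(1\wedge\frac{y_d}{(w_d)_+^{1+\alpha}}\Big).
$$
\end{cor}

At the grazing set $\{y_d=w_d=0\}$ the order $\alpha/(2+\alpha)$ is the counterpart of the order $1/2$ known for $\alpha=2$ \cite{GJW,HJV}. On the incoming boundary $\{y_d=0,\,w_d>0\}$ solutions vanish exactly linearly, whereas for $\alpha=2$ they vanish to infinite order \cite{Si1}.

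For a bounded set, Theorem \ref{t:main} covers bounded times. The next result covers the remaining ones.

\begin{thm}\label{t:bdd}
Let $\Omega$ be bounded and convex, and set $\varphi(z)=(1+|v|)^{-d-\alpha}\,\E_z[\tau\wedge1]$. The constants below may depend on $\Omega$.

\noindent (a) There is $\lambda>0$ such that
$$
p_\Omega(t,z,z')\asymp e^{-\lambda t}\varphi(z)\varphi(\zeta),\qquad t\ge1,\ z,z'\in D.
$$
\noindent (b) If $\alpha<1$ and $\Omega=B(0,1)$, then for all $x\in\Omega$ and $|v|\ge1$,
$$
\E_z[\tau\wedge1]\asymp t_*(z):=\frac{-x\cdot v+\sqrt{(x\cdot v)^2+(1-|x|^2)|v|^2}}{|v|^2}.
$$
\end{thm}

Here $t_*(z)$ is the time at which the free trajectory leaves the ball. For a tangential unit velocity it is of order $(1-|x|)^{1/2}$, whereas the corresponding power of the distance in the half-space is $q/(1+\alpha)<1/6$. Thus for $\alpha<1$ the flat profile is not universal. We do not compute $b_t$ near a curved boundary when $\alpha\ge1$.

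The paper is organized as follows. Section \ref{s:basic} constructs the continuous heat kernel and records the decomposition at a marked jump, which goes back to Meyer \cite{Me} (see also \cite{BGK}). Section \ref{s:pos} treats the density of the position. The upper bound there follows the pattern of \cite[Lemma 3.15 and Section 5]{CKSV}. The lower bound uses one jump to aim at the target and a second one to bend the path away from the boundary. Sections \ref{s:low} and \ref{s:up} contain the sharp lower and upper bounds, and Section \ref{s:proofs} completes the proofs for general convex sets. In Section \ref{s:half} we construct a positive homogeneous harmonic function for the half-line. It is a potential of a negative power of $X$, a device used in \cite{PS} to identify the exponent $q/\alpha$. The appendix collects three integral estimates.

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $d,\alpha,\Lambda,\kappa$. We also use
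$$
G_a(\xi):=\frac{a^\alpha}{(a+|\xi|)^{d+\alpha}},\qquad T_r:=\inf\{s:|L_s|>r\},
$$
so that $g_t=G_{t^{1+1/\alpha}}$.

\section{Existence and basic properties of the heat kernel}\label{s:basic}

The map $(t,x,v)\mapsto(a^\alpha t,a^{1+\alpha}x,av)$ sends $Z$ to a process of the same kind, with the same $\Lambda$, and it sends $\Omega$ to $a^{1+\alpha}\Omega$. The estimates in Theorems \ref{t:main} and \ref{t:half} are invariant under this scaling, so we will usually take $t=1$.

The characteristic function of $(I_1,L_1)$ at $(\xi_1,\xi_2)$ is at most
$$
\exp\Big(-c\int_0^1|s\xi_1+\xi_2|^\alpha ds\Big)\le\exp\big(-c(|\xi_1|+|\xi_2|)^\alpha\big).
$$
Hence $Z_t$ has a density $p(t,z,\cdot)\le Ct^{-d-2d/\alpha}$, which depends on $z$ only through a translation.

By \cite[Theorem 1.1]{CK} and scaling, a symmetric pure jump L\'evy process whose L\'evy density is comparable to $|h|^{-d-\alpha}$ has, at time $t$, a density comparable to $G_{t^{1/\alpha}}$. The variable $I_t$ is symmetric and infinitely divisible, with L\'evy density $\int_0^ts^{-d}j(h/s)ds\asymp t^{1+\alpha}|h|^{-d-\alpha}$ and no Gaussian part. Therefore
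\begin{equation}\label{e:free}
\text{the density of $I_t$ is comparable to $g_t$.}
\end{equation}
Since $b_t(z)=t^{-1}\int_0^t\P_z(\tau>s)ds$, we have
\begin{equation}\label{e:b}
\P_z(\tau>t)\le b_t(z)\le b_s(z)\le(t/s)\,b_t(z),\qquad 0<s\le t .
\end{equation}
As $X$ is continuous, $\tau$ is predictable. By quasi-left continuity, $V$ almost surely does not jump at time $\tau$.

Let $k$ be even and integrable with $0\le k\le j$. Write $L$ as the sum of a L\'evy process with L\'evy density $j-k$ and an independent compound Poisson process with L\'evy density $k$. We call the jumps of the latter \emph{$k$-jumps}, and we let $\eta$ be the time of the first one. Let $p^k(t,z,\cdot)$ be the density of $Z_t$ on $\{t<\tau\wedge\eta\}$. These kernels form a semigroup, and $p^k\le p^0=p_\Omega\le p$. The Markov property at time $t/2$ and \eqref{e:b} give
\begin{equation}\label{e:sup}
p^k(t,z,\cdot)\le Ct^{-d-2d/\alpha}\,b_t(z)\quad\text{a.e.}
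\end{equation}

\begin{lemma}\label{l:dual}
(i) For every $t>0$, $p^k(t,z,z')=p^k(t,\zeta,z^*)$ for a.e.\ $(z,z')$.

\noindent(ii) The kernel $p_\Omega(t,\cdot,\cdot)$ has a continuous version on $D\times D$. The functions $b_t$ and $\Phi(t,\cdot,\cdot)$ are continuous.
\end{lemma}

\begin{proof}
(i) Since $\eta$ is an independent exponential time, it suffices to consider the process driven by the L\'evy process with density $j-k$, which we again call $L$. On $[0,t]$ the process $\widetilde L_s=L_t-L_{(t-s)-}$ has the same law as $L$. The path $(X_{t-s},-V_{(t-s)-})$ starts at $Z_t^*$, is driven by $\widetilde L$ and ends at $z^*$. Its position stays in $\Omega$ if and only if $X$ does. For fixed $L$, the map $z\mapsto Z_t^*$ preserves Lebesgue measure. This proves (i).

(ii) Let $0<\varepsilon<t$. If we ignore the killing during $[0,\varepsilon)$, the density $p_\Omega(t,z,\cdot)$ changes by at most $\P_z(\tau\le\varepsilon)$ in $L^1$. This quantity tends to $0$ locally uniformly in $D$ as $\varepsilon\to0$. Since $z\mapsto p(\varepsilon,z,\cdot)$ is continuous in $L^1$, so is $z\mapsto p_\Omega(t,z,\cdot)$. In particular $b_t$ is continuous. By (i), a version of $p_\Omega(t,z,z')$ is
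\begin{equation}\label{e:version}
\int_Dp_\Omega(t/2,z,u)\,p_\Omega(t/2,\zeta,u^*)\,du .
\end{equation}
It is continuous because both factors are bounded and continuous in $L^1$. The inner integral in \eqref{e:Phi} is bounded uniformly in $s$ by Lemma \ref{a:conv}, and it is continuous in $(z,z')$. So $\Phi$ is continuous by dominated convergence.
\end{proof}

From now on we use the version \eqref{e:version}, which satisfies $p_\Omega(t,z,z')=p_\Omega(t,\zeta,z^*)$ everywhere. Note that $\Phi$ has the same symmetry.

\begin{lemma}\label{l:meyer}
For a.e.\ $(z,z')$,
\begin{equation}\label{e:mlow}
p_\Omega(1,z,z')\ge\int_0^1\!\!\int_\Omega\iint p^k(s,z,(\xi,v_1))\,k(v_2-v_1)\,p^k(1-s,\zeta,(\xi,-v_2))\,dv_1dv_2\,d\xi\,ds
\end{equation}
and
\begin{equation}\label{e:mup}
p_\Omega(1,z,z')\le p^k(1,z,z')+\|k\|_\infty\int_0^1\!\!\int_\Omega\rho_s(z,\xi)\,\rho_{1-s}(\zeta,\xi)\,d\xi\,ds .
\end{equation}
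\end{lemma}

\begin{proof}
By the strong Markov property at $\eta$ and Lemma \ref{l:dual}(i), the difference $p_\Omega(1,z,z')-p^k(1,z,z')$ equals the right side of \eqref{e:mlow} with the last factor $p^k$ replaced by $p_\Omega$. Both inequalities now follow from $p^k\le p_\Omega$.
\end{proof}

The first part of the next lemma is a standard use of Dynkin's formula, see for instance \cite{BKK}.

\begin{lemma}\label{l:exit}
(i) Let $0\le\beta<\alpha$. There is $C=C(\beta)$ such that for every $r>0$ and every bounded stopping time $\sigma$,
$$
\E\big[|L_{T_r}|^\beta;\,T_r\le\sigma\big]\le Cr^{\beta-\alpha}\,\E\sigma .
$$
(ii) For every $\varepsilon>0$ there is $c=c(\varepsilon)>0$ such that every symmetric pure jump L\'evy process with L\'evy density at most $j$ stays in $B(0,\varepsilon)$ during $[0,1]$ with probability at least $c$.
\end{lemma}

\begin{proof}
(i) Take a non-negative $f\in C^2(\R^d)$ with $f(0)=0$ and $f(u)=|u|^\beta$ for $|u|\ge1$. By \eqref{e:j} and evenness, $|\sA f(\cdot/r)|\le Cr^{-\alpha}$ on $\overline{B(0,r)}$. Dynkin's formula and Fatou's lemma give $\E f(L_{\sigma\wedge T_r}/r)\le Cr^{-\alpha}\E\sigma$.

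(ii) With probability at least $\exp(-C\delta^{-\alpha})$ there is no jump larger than $\delta$. The remaining jumps form an independent martingale with variance at most $C\delta^{2-\alpha}$. Choose $\delta$ small and apply Doob's inequality.
\end{proof}

\section{Preliminary estimates: the density of the position}\label{s:pos}

In this section we use the position predicted at time $s$ for time $1$,
$$
Y_s:=X_s+(1-s)V_s=x+v+I_s+(1-s)L_s,\qquad 0\le s\le1 .
$$
It satisfies $|Y_s-x-v|\le\sup_{u\le s}|L_u|$.

\begin{prop}\label{p:posup}
For all $t>0$, $z\in D$ and a.e.\ $\xi\in\Omega$,
$$
\rho_t(z,\xi)\le Cb_t(z)\,g_t(\xi-x-tv).
$$
\end{prop}

\begin{proof}
Let $t=1$. By the Markov property at time $1/2$, \eqref{e:free} and \eqref{e:b}, we have $\rho_1(z,\cdot)\le Cb_1(z)$. It remains to treat $\xi$ in the shell $\delta\le|\xi-x-v|<2\delta$, where $\delta=1,2,4,\dots$

Put $r=\delta/4$ and $T=T_r$. On $\{T\ge1\}$ the point $X_1$ is not in the shell. So by the strong Markov property and \eqref{e:free},
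$$
\rho_1(z,\xi)\le C\,\E_z\big[g_{1-T}(\xi-Y_T);\,T<\tau\wedge1\big].
$$
If $|L_T|\le2r$, then $|\xi-Y_T|\ge\delta/2$ and $g_{1-T}(\xi-Y_T)\le C\delta^{-d-\alpha}$. By Lemma \ref{l:exit}(i), this part of the expectation is at most $C\delta^{-d-\alpha}b_1(z)$.

If $|L_T|>2r$, then $L$ makes a jump larger than $r$ at time $T$. By the L\'evy system formula, this part is at most
$$
\E_z\int_0^{T\wedge\tau\wedge1}\int_{|h|>r}g_{1-s}\big(\xi-Y_s-(1-s)h\big)\,j(h)\,dh\,ds .
$$
Here $|\xi-Y_s|\ge3\delta/4$. On $\{(1-s)|h|\le\delta/2\}$ the factor $g_{1-s}$ is at most $C\delta^{-d-\alpha}$, and $\int_{|h|>r}j\le C$. On the complement, $j(h)\le C(1-s)^{d+\alpha}\delta^{-d-\alpha}$, and the integral of the factor $g_{1-s}$ in $h$ is $C(1-s)^{-d}$. Hence the inner integral is at most $C\delta^{-d-\alpha}$, and this part is also bounded by $C\delta^{-d-\alpha}b_1(z)$.
\end{proof}

For later use, the lower bound is proved with a control on the velocity and with the $k$-jumps excluded.

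\begin{prop}\label{p:poslow}
There are $c,K>0$ with the following property. Suppose that $\Omega$ is $\kappa$-fat at scale $t^{1+1/\alpha}$ and that $k$ is even with $0\le k\le j/2$ and $t\int k\le1/4$. Then for all $z\in D$ and a.e.\ $\xi\in\Omega$,
$$
\int_{|v'-v|\le K(t^{1/\alpha}+|\xi-x-tv|/t)}p^k(t,z,(\xi,v'))\,dv'\ge c\,b_t(z)\,g_t(\xi-x-tv).
$$
\end{prop}

\begin{proof}
Let $t=1$. Put $k_1(h)=c_1(1+|h|)^{-d-\alpha}$, with $c_1$ so small that $k_1\le j/2$ and $\int k_1\le1/4$. Split $L$ into three independent parts: the $k$-jumps, the $k_1$-jumps and a remainder $L^\circ$. Let $\eta_1$ be the time of the first $k_1$-jump.

\smallskip
\emph{Step 1: the time available for the first jump.} Choose $r\ge1$ such that $Cr^{-\alpha}\le1/4$ in Lemma \ref{l:exit}(i) with $\beta=0$. Let $\sigma=\tau\wedge\frac12$ and $\sigma_0=\sigma\wedge\eta\wedge\eta_1\wedge T_r$. Each of $\eta$, $\eta_1$, $T_r$ is at most $\sigma$ with probability at most $\frac14\E_z\sigma$. Therefore
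$$
\E_z\sigma\le\E_z\sigma_0+\tfrac12\P_z(\sigma_0<\sigma)\le\E_z\sigma_0+\tfrac38\E_z\sigma ,
$$
and so $\E_z\sigma_0\ge b_1(z)/4$. Keep only the paths with $\eta_1=\sigma_0$. The compensation formula and the strong Markov property at $\eta_1$ give
$$
p^k(1,z,\cdot)\ge\E_z\int_0^{\sigma_0}\int k_1(h)\,p^k\big(1-s,(X_s,V_s+h),\cdot\big)\,dh\,ds .
$$
For $s<\sigma_0$ we have $X_s\in\Omega$, $|V_s-v|\le r$ and $|Y_s-x-v|\le r$. It is therefore enough to prove the following. For $\theta\in[1/2,1]$, $(x_1,v_1)\in D$ and a.e.\ $\xi\in\Omega$, with $\delta=|\xi-x_1-\theta v_1|$,
\begin{equation}\label{e:claim}
\int k_1(h)\int_{|v'-v_1|\le2\delta+20}p^k\big(\theta,(x_1,v_1+h),(\xi,v')\big)\,dv'\,dh\ge c(1+\delta)^{-d-\alpha}.
\end{equation}

\emph{Step 2: aiming at $\xi$.} Start $Z$ at $(x_1,v_1+h)$ and condition on the noise. Change variables from $h$ to $\xi=X_\theta$, so that $h=(\xi-x_1-\theta v_1-I_\theta)/\theta$. The path of the position becomes
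\begin{equation}\label{e:bridge}
X_u=\Big(1-\frac u\theta\Big)x_1+\frac u\theta\,\xi+\Big(I_u-\frac u\theta I_\theta\Big),\qquad 0\le u\le\theta .
\end{equation}
Let $E_\xi$ be the event that the path \eqref{e:bridge} stays in $\Omega$, that $\eta>\theta$, and that $\sup_{u\le\theta}|L_u|\le10$. On $E_\xi$ we have $|h|\le2\delta+10$ and $|V_\theta-v_1|\le2\delta+20$. The left side of \eqref{e:claim} is thus at least
$$
\theta^{-d}\,\E[k_1(h);E_\xi]\ge c(1+\delta)^{-d-\alpha}\,\P(E_\xi).
$$

\emph{Step 3: $\P(E_\xi)\ge c$.} Suppose that during $[0,\theta]$ there is no $k$-jump, that $|L^\circ|\le\kappa/4$, and that there is exactly one $k_1$-jump, equal to $h'$, at a time $a\in[\theta/3,2\theta/3]$. Put
$$
\phi(u)=\frac ua\wedge\frac{\theta-u}{\theta-a},\qquad \omega=\frac{a(\theta-a)}\theta\in\Big[\frac19,\frac14\Big].
$$
Then $I_u-(u/\theta)I_\theta=-\omega\phi(u)h'+e(u)$, where $e$ is the contribution of $L^\circ$. The function $e$ vanishes at $0$ and $\theta$ and has Lipschitz constant at most $\kappa/2$. Hence $|e(u)|\le\kappa\phi(u)/2$.

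Let $\bar x=(1-a/\theta)x_1+(a/\theta)\xi\in\Omega$, and choose a ball $B(o,\kappa)\subset\Omega\cap B(\bar x,1)$. Suppose in addition that $\bar x-\omega h'\in B(o,\kappa/2)$. This restricts $h'$ to a ball of radius at least $2\kappa$ contained in $B(0,9)$. For $0<u\le a$,
$$
X_u=(1-\phi(u))\,x_1+\phi(u)\Big(\bar x-\omega h'+\frac{e(u)}{\phi(u)}\Big),
$$
and the point in the last bracket lies in $B(o,\kappa)$. So $X_u\in\Omega$ by convexity. For $a\le u<\theta$ the same formula holds with $\xi$ in place of $x_1$. Thus $E_\xi$ occurs. By independence and Lemma \ref{l:exit}(ii), the conditions we imposed hold with probability at least $c$.
\end{proof}

\section{Sharp heat kernel lower bounds}\label{s:low}

In this section and the next, $t=1$ and $\Omega$ is $\kappa$-fat at scale $1$. The function $\gamma$ is affine with slope $v-w$. Hence
\begin{equation}\label{e:gap}
|v-w|\le R,\qquad |\gamma(s)|\le R,\qquad |\gamma(s)-\gamma(0)|\le Rs .
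\end{equation}
The point $x_s=(1-s)x+sy$ belongs to $\Omega$, and
\begin{equation}\label{e:xs}
|x_s-\ell_0(s)|=s|\gamma(1)|\le Rs,\qquad |x_s-\ell_1(s)|=(1-s)|\gamma(0)|\le R .
\end{equation}
Restrict the integrals in \eqref{e:Phi} to $s\in[1/4,3/4]$ and $\xi\in\Omega\cap B(x_s,1)$. Then \eqref{e:xs} and \eqref{e:b} yield the rough bound
\begin{equation}\label{e:rough}
\Phi(1,z,z')\ge cR^{-3(d+\alpha)}\,b_1(z)\,b_1(\zeta).
\end{equation}

For $0<s\le1/2$ let $N_s=\Omega\cap B(\ell_0(s),2Rs)$. These are the points that can be reached at time $s$ with a change of velocity of order $R$. Define
$$
A(s)=b_s(z)\,b_{1-s}(\zeta)\int_{N_s}g_s(\xi-\ell_0(s))\,g_{1-s}(\xi-\ell_1(s))\,d\xi ,
$$
and let $A^c(s)$ be the same expression with $\Omega\setminus N_s$ in place of $N_s$. The next lemma says that the remaining points can be neglected, because earlier jumps contribute at least as much.

\begin{lemma}\label{l:near}
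For every $0<s\le1/2$,
$$
A^c(s)\le C\int_0^sA(u)\,du .
$$
\end{lemma}

\begin{proof}
Put $W=b_1(\zeta)(1+Rs+|\gamma(0)|)^{-d-\alpha}$. For $\xi\in\Omega\setminus N_s$ we have
$$
g_s(\xi-\ell_0(s))\le CsR^{-\alpha}G_{Rs}(\xi-\ell_0(s)).
$$
Also $g_{1-s}\asymp G_1$. By Lemma \ref{a:conv}, \eqref{e:b} and \eqref{e:gap},
\begin{equation}\label{e:far}
A^c(s)\le Cs\,b_s(z)\,b_1(\zeta)\,R^{-\alpha}G_{1+Rs}(\gamma(s))\le CW\,\E_z[\tau\wedge s].
\end{equation}

Now let $0<u\le s$. For $\xi\in N_u$ we have $|\xi-\ell_1(u)|\le3Rs+|\gamma(0)|$, so that $b_{1-u}(\zeta)g_{1-u}(\xi-\ell_1(u))\ge cW$. By \eqref{e:xs}, Lemma \ref{a:convex} applies with $r=Ru\ge u^{1+1/\alpha}$. Using that lemma and then Proposition \ref{p:posup}, we get
$$
A(u)\ge cW\,b_u(z)\int_\Omega g_u(\xi-\ell_0(u))\,d\xi\ge cW\,\P_z(\tau>u).
$$
Integrate over $u\in(0,s)$ and compare with \eqref{e:far}.
\end{proof}

\begin{prop}\label{p:low}
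For a.e.\ $(z,z')$, $p_\Omega(1,z,z')\ge c\,\Phi(1,z,z')$.
\end{prop}

\begin{proof}
Fix $R_0\in\{1,2,4,\dots\}$ and consider the pairs with $R_0\le R<2R_0$. With $K$ from Proposition \ref{p:poslow}, let
$$
k(h)=c_2R_0^{-d-\alpha}\1_{\{|h|\le(16K+2)R_0\}}.
$$
Here $c_2$, independent of $R_0$, is so small that $k\le j/2$ and $\int k\le1/4$.

Let $s\le1/2$ and $\xi\in N_s$. Then $|\xi-\ell_0(s)|/s\le2R$ and, by \eqref{e:gap}, $|\xi-\ell_1(s)|/(1-s)\le4R$. In \eqref{e:mlow}, keep only the velocities with $|v_1-v|\le3KR$ and $|v_2-w|\le5KR$. For these $|v_2-v_1|\le(8K+1)R$, and so $k(v_2-v_1)\ge c_2R^{-d-\alpha}$. Apply Proposition \ref{p:poslow} to $z$ at time $s$ and to $\zeta$ at time $1-s$. Together with Lemma \ref{l:near}, this gives
$$
p_\Omega(1,z,z')\ge\frac c{R^{d+\alpha}}\int_0^{1/2}A(s)\,ds\ge\frac c{R^{d+\alpha}}\int_0^{1/2}\big(A(s)+A^c(s)\big)\,ds .
$$
The right side is a constant times the part of $\Phi$ with $s\le1/2$. The part with $s\ge1/2$ is obtained by replacing $(z,z')$ with $(\zeta,z^*)$.
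\end{proof}

\section{Sharp heat kernel upper bounds}\label{s:up}

We first show that paths without a jump of size comparable to $R$ are negligible, even after both boundary factors are taken into account. Let $n=\lceil3(d+\alpha)/\alpha\rceil$. Fix $R_0\in\{1,2,4,\dots\}$ and put
$$
r=\frac{R_0}{16n},\qquad k=j\,\1_{\{|h|>r\}} .
$$

\begin{lemma}\label{l:nojump}
For a.e.\ $(z,z')$ with $R_0\le R<2R_0$,
$$
p^k(1,z,z')\le CR^{-3(d+\alpha)}\,b_1(z)\,b_1(\zeta).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{l:dual}(i),
\begin{equation}\label{e:halves}
p^k(1,z,z')=\int_Dp^k(1/2,z,u)\,p^k(1/2,\zeta,u^*)\,du .
\end{equation}
By \eqref{e:sup} and \eqref{e:b}, this is at most $Cb_1(z)b_1(\zeta)$, which settles the case $R_0=1$.

Let $R_0\ge2$. For $u=(\xi,v_1)$ put
$$
d_0(u)=2|\xi-\ell_0(\tfrac12)|+|v_1-v|,\qquad d_1(u)=2|\xi-\ell_1(\tfrac12)|+|v_1-w| .
$$
Then
$$
\frac{R_0}2\le R-1\le2|\gamma(\tfrac12)|+|v-w|\le d_0(u)+d_1(u).
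$$
So at every $u$, one of $d_0(u)$ and $d_1(u)$ is at least $R_0/4$. By symmetry it suffices to estimate the part of \eqref{e:halves} where $d_0\ge R_0/4$. Under $\P_z$ we have $d_0(Z_{1/2})\le2\sup_{s\le1/2}|L_s|$. By \eqref{e:sup}, this part is at most
$$
Cb_1(\zeta)\,\P_z\Big(\tau\wedge\eta>\tfrac12,\ \sup_{s\le1/2}|L_s|\ge R_0/8\Big).
$$
Let $\sigma_1=T_r$ and $\sigma_{i+1}=\inf\{s>\sigma_i:|L_s-L_{\sigma_i}|>r\}$. On $\{\eta>1/2\}$ all jumps up to time $1/2$ have size at most $r$. If moreover $\sigma_n>1/2$, then $\sup_{s\le1/2}|L_s|<2rn=R_0/8$. The event above therefore implies $\sigma_1\le\tau\wedge1$ and $\sigma_{i+1}-\sigma_i\le1$ for $1\le i<n$. By the strong Markov property and Lemma \ref{l:exit}(i), its probability is at most
$$
Cr^{-\alpha}b_1(z)\,(Cr^{-\alpha})^{n-1}\le CR^{-3(d+\alpha)}b_1(z). \qedhere
$$
\end{proof}

\begin{prop}\label{p:up}
For a.e.\ $(z,z')$, $p_\Omega(1,z,z')\le C\,\Phi(1,z,z')$.
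\end{prop}

\begin{proof}
For the pairs with $R_0\le R<2R_0$, use \eqref{e:mup} with the above $k$. The first term is at most $C\Phi$ by Lemma \ref{l:nojump} and \eqref{e:rough}. Since $\|k\|_\infty\le CR^{-d-\alpha}$, the second term is at most $C\Phi$ by Proposition \ref{p:posup}, applied to $z$ and to $\zeta$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:bdd}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (a) follows from Proposition \ref{p:posup} and from Proposition \ref{p:poslow} with $k=0$. By scaling and Propositions \ref{p:low} and \ref{p:up}, part (b) holds almost everywhere. By Lemma \ref{l:dual}(ii), it holds everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bdry}]
Let $t=1$. By \eqref{e:version}, \eqref{e:sup}, \eqref{e:rough} and Theorem \ref{t:main},
$$
cR^{-3(d+\alpha)}\,b_1(z)\,b_1(\zeta)\le p_\Omega(1,z,z')\le Cb_1(\zeta).
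$$
Integrate against $f_0$. For the lower bound, restrict to a bounded set on which $\int f_0b_1>0$. The formula in the half-space then follows from Theorem \ref{t:half}, which is proved in the next section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bdd}]
Constants now depend on $\Omega$.

(a) First let $1\le t\le3$. Since $\Omega$ is bounded, $R\asymp1+|v|+|w|$. For $s\le t/2$ and $\xi\in\Omega$ we have $b_{t-s}(\zeta)g_{t-s}(\xi-\ell_1(s))\asymp\varphi(\zeta)$. By Theorem \ref{t:main}(a),
$$
\int_0^{t/2}b_s(z)\int_\Omega g_s(\xi-\ell_0(s))\,d\xi\,ds\asymp\int_0^{t/2}\P_z(\tau>s)\,ds\asymp b_1(z).
$$
The range $s\ge t/2$ is symmetric. Hence
$$
p_\Omega(t,z,z')\asymp\frac{b_1(z)\varphi(\zeta)+\varphi(z)b_1(\zeta)}{(1+|v|+|w|)^{d+\alpha}}\asymp\varphi(z)\varphi(\zeta).
$$
For $t>3$, apply this to the first and the last unit of time in the semigroup identity. We obtain, with constants independent of $t\ge1$,
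$$
p_\Omega(t,z,z')\asymp M(t)\,\varphi(z)\varphi(\zeta),
$$
where $M=1$ on $[1,3]$ and $M(t)=\iint\varphi(u^*)p_\Omega(t-2,u,u')\varphi(u')\,du\,du'$ for $t>3$.

Since $0<\int_D\varphi(u^*)\varphi(u)du<\infty$, the semigroup identity gives $M(s+t)\asymp M(s)M(t)$ for $s,t\ge1$. So $\log M$ is locally bounded and additive up to a bounded error. The limit $\lim_i2^{-i}\log M(2^it)$ is then additive and within a bounded distance of $\log M$. Hence it equals $-\lambda t$ for some real $\lambda$, and $M(t)\asymp e^{-\lambda t}$. Finally, $M(t)\varphi(z)\asymp\P_z(\tau>t)\le Ct^{-d-d/\alpha}$ by \eqref{e:free}. Thus $\lambda>0$.

(b) On $\{|v|\ge1/4\}$, the function $t_*$ and its gradient in $v$ are bounded uniformly in $x\in\Omega$. Moreover $v\cdot\nabla_xt_*=-1$, and $t_*=0$ when $|x|=1$ and $x\cdot v\ge0$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $|v|\le1/4$ and $\chi=1$ for $|v|\ge1/2$. For $a\ge1$ put
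$$
F(z)=\chi(v)\big(1-e^{-at_*(z)}\big).
$$
Then $0\le F\le1$ and $|\nabla_vF|\le Ca$. Since $\alpha<1$, it follows that $|\sA_vF|\le C_0a^\alpha$. Also $v\cdot\nabla_xF=-a\chi e^{-at_*}$. Fix $a$ with $a/e\ge C_0a^\alpha+1$. Then $F\asymp t_*$ for $|v|\ge1$.

The function $F$ is smooth in $D$ and continuous on $\overline D$. Since $V$ does not jump at $\tau$, we have $X_\tau\cdot V_\tau\ge0$ and $F(Z_\tau)=0$ almost surely. Apply Dynkin's formula in smaller balls and pass to the limit. For every bounded stopping time $\sigma\le\tau$ we get
\begin{equation}\label{e:dyn}
F(z)=\E_zF(Z_\sigma)-\E_z\int_0^\sigma(v\cdot\nabla_xF+\sA_vF)(Z_s)\,ds .
\end{equation}
With $\sigma=\tau\wedge1$ this gives $F(z)\le\P_z(\tau>1)+C\E_z[\tau\wedge1]\le C\E_z[\tau\wedge1]$.

For the converse, let $|v|\ge1$ and
$$
\sigma=\tau\wedge1\wedge T_{1/2}\wedge\inf\{s:t_*(Z_s)>1/a\}.
$$
Before $\sigma$ the integrand in \eqref{e:dyn} is at most $-1$. So $\E_z\sigma+\E_zF(Z_\sigma)\le F(z)$. If $\sigma<\tau\wedge1$, then either $\sigma=T_{1/2}$ or $F(Z_\sigma)\ge1-e^{-1}$. By Lemma \ref{l:exit}(i), $\P_z(\sigma<\tau\wedge1)\le CF(z)$. Therefore
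$$
\E_z[\tau\wedge1]\le\E_z\sigma+\P_z(\sigma<\tau\wedge1)\le CF(z). \qedhere
$$
\end{proof}

\section{Estimates in the half-space}\label{s:half}

Let $\sA=\Delta^{\alpha/2}$ and $\Omega=\HH$. The time $\tau$ depends only on the last coordinates of $X$ and $V$, and these form the same process in dimension one. So we take $d=1$ until the proof of Theorem \ref{t:half}. Since $V$ does not jump at $\tau$, we have $X_\tau=0$ and $V_\tau\le0$ almost surely on $\{\tau<\infty\}$.

For $0<\beta\le q$ put $\nu=\nu(\beta)=(\alpha-\beta)/(1+\alpha)$. Then $q\le\nu<\alpha/(1+\alpha)$, and $\nu>\beta$ unless $\beta=q$, in which case $\nu=\beta$. Let
$$
f(x)=|x|^{-\nu}\1_{\{x<0\}},\qquad F(a)=\E f(a+I_1).
$$
The Fourier transform of $e^{-\varepsilon|x|}f(x)$ at $u$ is $\Gamma(1-\nu)(\varepsilon-iu)^{\nu-1}$. Letting $\varepsilon\to0$, we find
\begin{equation}\label{e:F}
F(a)=\frac{\Gamma(1-\nu)}\pi\int_0^\infty u^{\nu-1}e^{-u^\alpha/(1+\alpha)}\sin\Big(\frac{\pi\nu}2-ua\Big)\,du .
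\end{equation}
By \eqref{e:F} and \eqref{e:free}, uniformly in $\beta$,
\begin{equation}\label{e:Fb}
F(0)\ge c,\qquad |F'|\le C,\qquad 0\le F(a)\le C(1\wedge|a|^{-\nu}).
\end{equation}
Let $P_t$ be the semigroup of the free process $Z$, and regard $f$ as a function of $z$. By scaling, $P_tf(z)=t^{\beta/\alpha-1}F((x+tv)t^{-1-1/\alpha})$. Define
$$
U_\beta(z):=\int_0^\infty\big(P_tf(0)-P_tf(z)\big)\,dt,\qquad z\in\R^2 .
$$
By \eqref{e:Fb} and $0<\beta<1$, the integral converges absolutely, and $U_\beta(z)$ is jointly continuous in $(\beta,z)$. Moreover $U_\beta(a^{1+\alpha}x,av)=a^\beta U_\beta(x,v)$, and the integral of the absolute value of the integrand is at most $C(\beta)\|z\|^\beta$.

\begin{lemma}\label{l:U}
(i) If $x>0$ and $\sigma\le\tau$ is a bounded stopping time, then $U_\beta(z)=\E_zU_\beta(Z_\sigma)$.

\noindent(ii) There is $C_\beta>0$ such that $U_\beta(0,\pm1)=C_\beta\sin(\pi(\nu\pm\beta)/2)$.
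\end{lemma}

\begin{proof}
(i) Let $U^N$ be the integral over $(0,N)$. Then
$$
P_sU^N=U^N+\int_0^sP_tf\,dt-\int_N^{N+s}P_tf\,dt .
$$
The last term is $O(sN^{\beta/\alpha-1})$, and $\E_z\|Z_s\|^\beta<\infty$ because $\beta<\alpha$. Letting $N\to\infty$, we get $P_sU_\beta=U_\beta+\int_0^sP_tf\,dt$. So $U_\beta(Z_t)-\int_0^tf(X_s)ds$ is a right continuous martingale. It remains to note that $f(X_s)=0$ for $s\le\tau$.

(ii) The substitution $a=t^{-1/\alpha}$ gives
$$
U_\beta(0,\pm1)=\alpha\int_0^\infty a^{-1-\beta}\big(F(0)-F(\pm a)\big)\,da .
$$
Insert \eqref{e:F} and apply Fubini's theorem, together with
$$
\int_0^\infty\frac{1-\cos ua}{a^{1+\beta}}\,da=\frac{\Gamma(1-\beta)}\beta u^\beta\cos\frac{\pi\beta}2,\qquad
\int_0^\infty\frac{\sin ua}{a^{1+\beta}}\,da=\frac{\Gamma(1-\beta)}\beta u^\beta\sin\frac{\pi\beta}2 .
$$
The result is a positive multiple of $\sin\frac{\pi\nu}2\cos\frac{\pi\beta}2\pm\cos\frac{\pi\nu}2\sin\frac{\pi\beta}2$.
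\end{proof}

In particular, $U:=U_q$ vanishes on $\{x=0,\,v\le0\}$, and so $U(Z_\tau)=0$ almost surely.

\begin{lemma}\label{l:Uest}
For $x>0$ and $v\in\R$,
$$
U(z)\asymp\|z\|^q\Big(1\wedge\frac x{v_-^{1+\alpha}}\Big).
$$
\end{lemma}

\begin{proof}
\emph{Step 1: a minimum principle.} Suppose that $U_\beta\ge0$ on $\{x\ge0\}$. We claim that $U_\beta>0$ on $\{x>0\}$. Let $x>0$ and $\sigma=\tau\wedge T_1\wedge1$, so that $0\le X_\sigma\le x+|v|+1$. Since $U_\beta(0,1)>0$, homogeneity and continuity show that $U_\beta(Z_\sigma)>0$ whenever $V_\sigma$ exceeds some level $N=N(z,\beta)$. By the L\'evy system formula and $\E_z\sigma>0$, this has positive probability. The claim follows from Lemma \ref{l:U}(i).

\emph{Step 2: positivity.} Let $S=\{x\ge0,\ \|z\|=1\}$ and $\mu(\beta)=\min_SU_\beta$. The function $\mu$ is continuous on $(0,q]$. For $z\in S$, \eqref{e:Fb} gives
$$
U_\beta(z)\ge\frac{\alpha F(0)}\beta-C\int_0^1|x+tv|^{-\nu}dt-C\int_1^\infty t^{(\beta-1)/\alpha-1}dt\ge\frac c\beta-C .
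$$
The first integral is bounded uniformly because $x+|v|\ge c$ on $S$ and $\nu\le\alpha/(1+\alpha)$. So $\mu(\beta)>0$ for small $\beta$.

If $\beta<q$, then $U_\beta(0,\pm1)>0$ by Lemma \ref{l:U}(ii), and Step 1 shows that $\mu(\beta)\ne0$. Hence $\mu>0$ on $(0,q)$ and $\mu(q)\ge0$. By Step 1 again, $U>0$ on $S\setminus\{(0,-1)\}$. In particular,
\begin{equation}\label{e:Upos}
U\ge c\quad\text{on }\{x\ge0,\ v\ge1\}.
\end{equation}

\emph{Step 3: the incoming boundary.} By homogeneity and compactness, it remains to show that $U(x,-1)\asymp x$ for $0<x\le1/2$. Start at $(x,-1)$ and let $T=T_{1/2}$. Before $T$ the velocity lies in $[-3/2,-1/2]$. So $\sigma:=\tau\wedge T$ satisfies $T\wedge(2x/3)\le\sigma\le2x$, and $X_\sigma\le x$. By Lemmas \ref{l:U}(i) and \ref{l:exit}(i),
$$
U(x,-1)\le C\,\E[|L_T|^q;\,T\le\sigma]\le C\,\E\sigma\le Cx .
$$
Before $\sigma$, the velocity jumps into $[1,\infty)$ at a rate at least $c$. By \eqref{e:Upos} and Lemma \ref{l:exit}(ii), $U(x,-1)\ge c\,\E\sigma\ge cx$.
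\end{proof}

\begin{prop}\label{p:life}
For all $z\in D$, $\E_z[\tau\wedge1]\asymp\psi(1,z)$.
\end{prop}

\begin{proof}
\textbf{(Case 1)} $\|z\|\le1$. By Lemma \ref{l:Uest}, $\psi(1,z)\asymp U(z)\ge cx$.

Let $\sigma=\tau\wedge T_1\wedge1$. Then $U(Z_\sigma)\le C(1+|L_\sigma|)^q$, and $U(Z_\sigma)=0$ if $\sigma=\tau$. By Lemmas \ref{l:U}(i) and \ref{l:exit}(i),
$$
U(z)\le C\,\P_z(\tau>1)+C\,\E_z[|L_{T_1}|^q;\,T_1\le\tau\wedge1]\le C\,\E_z[\tau\wedge1].
$$

For the converse, let $T=\inf\{s:V_s>2\}$, $\sigma=\tau\wedge T\wedge1$ and $J=\int_0^\sigma\1_{\{V_s\ge-1\}}ds$. By Lemma \ref{l:U}(i) and \eqref{e:Upos}, $\P_z(\sigma=T)\le CU(z)$. From $[-1,2]$ the velocity jumps above $2$ at a rate at least $c$, so $\E_zJ\le C\,\P_z(\sigma=T)$. Since $X_\sigma\ge0$,
$$
\sigma-J\le\int_0^\sigma(V_s)_-\,ds\le x+\int_0^\sigma(V_s)_+\,ds\le x+2J .
$$
Therefore
$$
\E_z[\tau\wedge1]\le\E_z\sigma+\P_z(\sigma=T)\le x+CU(z)\le CU(z).
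$$

\textbf{(Case 2)} $\|z\|>1$. Then $|v|>1/2$ or $x>1/8$. Hence $\psi(1,z)\asymp1$ if $v\ge-1/2$, and $\psi(1,z)\asymp1\wedge(x/|v|)$ if $v<-1/2$.

The event $\{T_{1/4}>1\}$ has positive probability. On it, $\tau>1$ if $v>1/2$, and $\tau\ge1\wedge\big(x/(v_-+1/4)\big)$ in any case. This gives the lower bound.

The upper bound needs proof only when $v<-1/2$. Put $s=2x/|v|$. If $T_{|v|/2}>s$, then $\tau\le s$. By Lemma \ref{l:exit}(i),
$$
\E_z[\tau\wedge1]\le s+\P(T_{|v|/2}\le s)\le Cs . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:half}]
Let $d\ge1$. By Proposition \ref{p:life} and scaling, $b_t\asymp\psi(t,\cdot)$. The half-space is $\frac12$-fat at all scales. Integrating Theorem \ref{t:main}(a) with the help of \eqref{e:a1} gives $\P_z(\tau>t)\asymp\Psi(t,z)$.

Now apply \eqref{e:a2} to the inner integral in \eqref{e:Phi}, with
$$
a=s^{1+1/\alpha},\qquad b=(t-s)^{1+1/\alpha},\qquad A=\ell_0(s),\qquad B=\ell_1(s).
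$$
In the notation of Lemma \ref{a:half},
$$
b_s(z)\Big(\frac a{a'}\Big)^\alpha\asymp\Psi(s,z),\qquad b_{t-s}(\zeta)\Big(\frac b{b'}\Big)^\alpha\asymp\Psi(t-s,\zeta),\qquad a'+b'\asymp m(s).
$$
So Theorem \ref{t:main}(b) becomes \eqref{e:half}.
\end{proof}

\section{Appendix: Some integral estimates}

\begin{lemma}\label{a:conv}
For $a,b>0$, $G_a*G_b\asymp G_{a+b}$.
\end{lemma}

\begin{proof}
The function $G_a$ is comparable to the isotropic stable density at time $a^\alpha$. Use the semigroup property and $a^\alpha+b^\alpha\asymp(a+b)^\alpha$.
\end{proof}

\begin{lemma}\label{a:convex}
Let $\Omega$ be convex and open, $0<a\le r$ and $A\in\R^d$. If there is $o\in\Omega$ with $|o-A|\le r$, then
$$
\int_\Omega G_a(\xi-A)\,d\xi\le C\int_{\Omega\cap B(A,2r)}G_a(\xi-A)\,d\xi .
$$
\end{lemma}

\begin{proof}
Let $V_0$ be the volume of $\Omega\cap B(o,r)$. The integral on the right is at least $a^\alpha(3r)^{-d-\alpha}V_0$. For $i\ge1$, the part of $\Omega$ where $2^ir\le|\xi-A|<2^{i+1}r$ lies in $\Omega\cap B(o,2^{i+2}r)$. By convexity, its volume is at most $2^{(i+2)d}V_0$. It therefore contributes at most $4^d2^{-i\alpha}a^\alpha r^{-d-\alpha}V_0$ to the integral on the left. Sum over $i$.
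\end{proof}

\begin{lemma}\label{a:half}
For $a,b>0$ and $A,B\in\R^d$, put $a'=a+(A_d)_-$ and $b'=b+(B_d)_-$. Then
\begin{gather}
\int_\HH G_a(\xi-A)\,d\xi\asymp\Big(\frac a{a'}\Big)^\alpha,\label{e:a1}\\
\int_\HH G_a(\xi-A)\,G_b(\xi-B)\,d\xi\asymp\Big(\frac a{a'}\Big)^\alpha\Big(\frac b{b'}\Big)^\alpha G_{a'+b'}(A-B).\label{e:a2}
\end{gather}
\end{lemma}

\begin{proof}
Let $A^+$ and $B^+$ be the points of $\overline\HH$ nearest to $A$ and $B$. For $\xi\in\HH$ we have $|\xi-A|\asymp|\xi-A^+|+(A_d)_-$. Hence
$$
G_a(\xi-A)\asymp(a/a')^\alpha G_{a'}(\xi-A^+),
$$
which gives \eqref{e:a1}. The same holds for $B$. Since $G_{a'+b'}(A^+-B^+)\asymp G_{a'+b'}(A-B)$, it remains to prove
$$
\int_\HH G_{a'}(\xi-A^+)\,G_{b'}(\xi-B^+)\,d\xi\asymp G_{a'+b'}(A^+-B^+).
$$
The upper bound follows from Lemma \ref{a:conv}. For the lower bound, assume by symmetry that $a'\le b'$ and integrate over $\HH\cap B(A^+,a')$. This set has volume at least $c(a')^d$. On it, the first factor is at least $c(a')^{-d}$ and the second is at least $cG_{a'+b'}(A^+-B^+)$.
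\end{proof}

\end{document}
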